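\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The integral characterization of Poincar\'e half-maps
by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A formula that holds for every spectrum suggests that there are coordinates
in which the spectrum does not matter. Carmona and Fern\'andez-S\'anchez found
such a formula for the Poincar\'e half-maps of planar linear systems: the graph
of a half-map is a level set of the integral of a rational function, and a
second integral gives the flight time. Their proof uses an inverse integrating
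factor and two different contour arguments, one for each implication.

We give a short proof of the complete characterization. A change of
coordinates that fixes the section pointwise separates the variables, and the
two integrals become the position and the time along the orbit. Both
implications and the flight time are then obtained together by calculus in one
variable.
\end{abstract}

\textbf{Keywords:} Planar linear systems, Poincar\'e half-maps, Flight time,
Riccati equation.

\textbf{MSC2020}: 34A05, 34A36, 34C05.

\tableofcontents

\section{Introduction}\label{sec:intro}

Return maps turn questions about periodic orbits into questions about fixed
points. For a planar piecewise linear system they are built from half-maps,
which follow a linear flow from a straight line back to the same line. The
traditional description of a half-map \cite{AVK,FPRT} comes from the explicit
solutions, so it changes with the spectrum and contains the flight time as an
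unknown.

Carmona and Fern\'andez-S\'anchez \cite{CF} removed both drawbacks. Their
result concerns the section $\Sigma=\{x=0\}$ for the system
\begin{equation}\label{eq:lienard}
\dot x=Tx-y,\qquad \dot y=Dx-a,
\end{equation}
where $a,T,D\in\mathbb{R}$, and it is expressed through the polynomial
\[
W(y)=Dy^2-aTy+a^2.
\]
Leaving the domains aside for the moment, it states that for
$y_1\leqslant0\leqslant y_0$ these two conditions are equivalent:
\begin{enumerate}
\item[a)] the left Poincar\'e half-map sends $y_0$ to $y_1$;
\item[b)] $\displaystyle\operatorname{PV}\int_{y_1}^{y_0}\frac{-y}{W(y)}\,dy=cT$.
\end{enumerate}
The constant $c$ takes one of three explicit values, according to the sign of
$a$, and the flight time is $2Dc+\int_{y_1}^{y_0}a/W(y)\,dy$. This
characterization is the basis of the works \cite{CFN1,CFN2,CFGN} on half-maps
and limit cycles.

The two implications are Theorems 8 and 19 of \cite{CF}. For the first, the
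authors choose an inverse integrating factor, classify its zero set, and
evaluate a contour integral in three geometric scenarios by means of a winding
number. For the second, they study the level curves of the integral, establish
a logarithmic identity, and integrate along a new contour that contains an arc
of a conic. The case $T=0$ needs a further argument.

We know of no other proof of the whole statement, although parts of it have
recently been approached in other ways. Arakaki and Panazzolo
\cite[Section 2]{AP} describe the half-maps of saddles and diagonalizable nodes
by Darboux first integrals. Xu and Yu \cite[Section 2]{XY} derive the
differential form of b) from Liouville's formula, and quote from \cite{CF} the
domain and the range of the half-map.

The purpose of this paper is to prove the whole statement from one
observation. For $a\neq0$, the quantity $u=a\dot x/\dot y$ equals $y$ on
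$\Sigma$, and along the orbits
\[
dt=\frac{-a\,du}{W(u)},\qquad \frac{dx}{a-Dx}=\frac{u\,du}{W(u)}.
\]
Thus the integral in b), with a variable lower limit, measures the position of
the moving point relative to $\Sigma$. Condition b) just says that the point is
back on $\Sigma$, which explains why it is both necessary and sufficient.

The substitution itself is classical: it is the usual one for homogeneous
first order equations, and also the Riccati reduction of a linear system (see
\cite[Chapter II]{Ince}). The use of invariant lines as barriers, and of the
monotonicity and divergence of the integral, is found in \cite{CF} and
\cite{AP}. The linear equation satisfied by the velocity is also exploited in
\cite{XY}. Our contribution is the proof that results from parametrizing the
orbit by $u$. It relies on no result from these works.

Section \ref{sec:poincare} contains the definitions and a necessary condition
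for an orbit to return. The change of coordinates is made in Section
\ref{sec:integral}. The characterization is stated and proved in Section
\ref{sec:recovery}, as Theorem \ref{th:main}, and Section
\ref{sec:conclusions} compares the two proofs.

\section{Poincar\'e half-maps and conditions for their existence}
\label{sec:poincare}

A system $\dot{\mathbf{x}}=M\mathbf{x}+\mathbf{b}$ in the plane can have a
half-map on $\{x_1=0\}$ only if $m_{12}\neq0$. In that case the variables
$x=x_1$, $y=m_{22}x_1-m_{12}x_2-b_1$ bring it to the form \eqref{eq:lienard}.
The symmetry $(x,y,a)\mapsto(-x,-y,-a)$ exchanges the two sides of $\Sigma$, so
we only treat the left one.

Given $y_0\geqslant0$, let $(x(t),y(t))$ be the solution of \eqref{eq:lienard}
that starts at $(0,y_0)$. We say that this orbit \emph{returns} if there is
$\tau>0$ such that $x(\tau)=0$ and $x<0$ on $(0,\tau)$. Then $P(y_0)=y(\tau)$
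defines the \emph{left Poincar\'e half-map}, and $\tau(y_0)=\tau$ is the
\emph{left flight time}. Observe that $P(y_0)=-\dot x(\tau)\leqslant0$.

\begin{remark}\label{rem:origin}
We have $\dot x(0)=-y_0$, and $\ddot x(0)=a$ when $y_0=0$. Hence, if $y_0>0$ or
$a<0$, the orbit enters $\{x<0\}$, and $\tau$ is the first positive time at
which it meets $\Sigma$, if there is one. If $y_0=0$ and $a\geqslant0$, the
orbit does not return.

As in \cite{CF}, when the orbit of the origin does not return but the graph of
$P$ accumulates at $(0,0)$, we set $P(0)=0$ and
$\tau(0)=\lim_{y_0\searrow0}\tau(y_0)$.
\end{remark}

The interval on which the integrals are taken is also that of \cite{CF}.

\begin{definition}
For $a\neq0$, let $\mathcal{I}$ be the largest open interval that contains $0$
and on which $W>0$. For $a=0$, let $\mathcal{I}=\mathbb{R}$ if $4D>T^2$ and
$\mathcal{I}=\emptyset$ otherwise.
\end{definition}

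\begin{lemma}\label{lem:necessary}
Suppose that the orbit of $(0,y_0)$ returns, and let $y_1=P(y_0)$. Then $a>0$
or $4D>T^2$. Moreover, $y_0,y_1\in\mathcal{I}$.
\end{lemma}

\begin{proof}
Let $x_*<0$ be the minimum of $x$ on $[0,\tau]$. At the point where it is
attained, $y=Tx_*$ and $a-Dx_*=-\dot y=\ddot x\geqslant0$. This point is not an
equilibrium, so
\begin{equation}\label{eq:min}
a-Dx_*>0.
\end{equation}

If $4D>T^2$, then $\mathcal{I}=\mathbb{R}$ and there is nothing more to prove.
Otherwise, let $\lambda$ be any root of $\lambda^2-T\lambda+D$; it is real. The
function $E=a-\lambda y+\lambda^2x$ satisfies $\dot E=\lambda E$ and equals
$a-Dx_*$ at the above point. It is therefore positive on the whole orbit, in
particular at $(0,y_0)$ and $(0,y_1)$. Hence
\[
a-\lambda y>0\qquad\text{for all } y\in[y_1,y_0].
\]
The choice $y=0$ gives $a>0$. A zero $\mu$ of $W$ in $[y_1,y_0]$ would then be
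nonzero, and $\lambda=a/\mu$ would be a root with $a-\lambda\mu=0$. So there is
no such zero, and $[y_1,y_0]\subset\mathcal{I}$.
\end{proof}

\section{Integral expression for the orbits: separation of variables}
\label{sec:integral}

Throughout this section $a\neq0$, and $y_0\geqslant0$ is a fixed point of
$\mathcal{I}$. For $u\in\mathcal{I}$, put
\[
F(u)=\int_u^{y_0}\frac{-y}{W(y)}\,dy,\qquad
\Theta(u)=\int_u^{y_0}\frac{a}{W(y)}\,dy,
\]
so that
\begin{equation}\label{eq:derivatives}
F'(u)=\frac{u}{W(u)},\qquad \Theta'(u)=\frac{-a}{W(u)},\qquad
F(y_0)=\Theta(y_0)=0.
\end{equation}
In particular, $\Theta$ is a diffeomorphism of $\mathcal{I}$ onto an open
interval $J$ that contains $0$.

On the set $\Pi=\{1-Dx/a>0\}=\{\dot y/a<0\}$, which contains $\Sigma$, consider
the coordinates
\begin{equation}\label{eq:coordinates}
\xi=\int_0^x\frac{ds}{a-Ds},\qquad
u=a\,\frac{Tx-y}{Dx-a}=\frac{a\dot x}{\dot y}.
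\end{equation}
Explicitly, $\xi=-D^{-1}\log(1-Dx/a)$ if $D\neq0$, and $\xi=x/a$ if $D=0$. For
fixed $x$, the function $u$ is affine in $y$ with nonzero slope. Thus
$(x,y)\mapsto(\xi,u)$ is a diffeomorphism of $\Pi$ onto $\mathbb{R}^2$. The
section is $\Sigma=\{\xi=0\}$, and $u=y$ on it.

\begin{proposition}\label{prop:orbit}
For every $u\in\mathcal{I}$, at time $\Theta(u)$ the orbit of $(0,y_0)$ is at
the point of $\Pi$ whose coordinates \eqref{eq:coordinates} are $(F(u),u)$.
\end{proposition}

\begin{proof}
Since $\ddot x=T\dot x-\dot y$ and $\ddot y=D\dot x$, system \eqref{eq:lienard}
on $\Pi$ becomes
\[
\dot\xi=-\frac{\dot x}{\dot y}=-\frac{u}{a},\qquad
\dot u=a\,\frac{(T\dot x-\dot y)\dot y-D\dot x^2}{\dot y^2}=-\frac{W(u)}{a}.
\]
By \eqref{eq:derivatives}, the functions $u(t)=\Theta^{-1}(t)$ and
$\xi(t)=F(u(t))$ solve these equations on $J$, with initial value $(0,y_0)$.
The claim follows by uniqueness of solutions.
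\end{proof}

An orbit that turns around a focus or a center leaves $\Pi$ and comes back. To
follow it, suppose that $4D>T^2$ and set
\[
\omega=\frac{\sqrt{4D-T^2}}{2},\qquad h=\frac{\pi}{\omega}.
\]
The matrix $A=\left(\begin{smallmatrix}T&-1\\D&0\end{smallmatrix}\right)$
satisfies $(A-\frac T2I)^2=-\omega^2I$, whence
\begin{equation}\label{eq:halfturn}
e^{hA}=-e^{Th/2}I.
\end{equation}

\begin{lemma}\label{lem:turns}
Let $4D>T^2$. The orbit of $(0,y_0)$ lies in $\Pi$ exactly during the time
intervals $J+2nh$, $n\in\mathbb{Z}$, which have length $h$. For every
$u\in\mathbb{R}$, its coordinates \eqref{eq:coordinates} at time
$\Theta(u)+2nh$ are $(F(u)-nTh/D,\;u)$.
\end{lemma}

\begin{proof}
Here $\mathcal{I}=\mathbb{R}$, and the length of $J$ is
$\int_{-\infty}^{+\infty}|a|/W(y)\,dy=h$. The velocity $(\dot x,\dot y)$ solves
the homogeneous system with matrix $A$. By \eqref{eq:halfturn}, it is
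multiplied by $-e^{Th/2}$ after time $h$. Since $\dot y/a<0$ on $J$ by
Proposition \ref{prop:orbit}, the function $\dot y/a$ is negative on each
$J+2nh$, positive on each $J+(2n+1)h$, and zero at their endpoints. This proves
the first assertion.

After time $2nh$ the velocity is multiplied by $e^{nTh}$. This leaves
$u=a\dot x/\dot y$ unchanged and subtracts $nTh/D$ from
$\xi=-D^{-1}\log(-\dot y/a)$.
\end{proof}

\section{Characterization of the half-maps and the flight time}
\label{sec:recovery}

The principal value in the next statement is taken at the origin, and it is an
ordinary integral unless $a=0$. For $a=0$ and $y_1<0<y_0$, it equals
\begin{equation}\label{eq:PV}
\lim_{\varepsilon\searrow0}
\left(\int_{y_1}^{-\varepsilon}+\int_{\varepsilon}^{y_0}\right)\frac{-dy}{Dy}
=\frac1D\log\frac{|y_1|}{y_0}.
\end{equation}
This is infinite if just one endpoint vanishes. At $y_0=y_1=0$ it is
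indeterminate, and we follow the convention of
\cite[Remark 13 and Theorem 14]{CF} that, for $a=0$, this point belongs to
every level set.

\begin{theorem}[Carmona and Fern\'andez-S\'anchez]\label{th:main}
If $a\leqslant0$ and $4D\leqslant T^2$, the left Poincar\'e half-map of system
\eqref{eq:lienard} is nowhere defined. In all other cases, let
\[
c=\begin{cases}
0 & \text{if } a>0,\\[2pt]
\dfrac{\pi}{D\sqrt{4D-T^2}} & \text{if } a=0,\\[12pt]
\dfrac{2\pi}{D\sqrt{4D-T^2}} & \text{if } a<0.
\end{cases}
\]
Then, for $y_1\leqslant0\leqslant y_0$, the half-map is defined at $y_0$ with
$P(y_0)=y_1$ if, and only if,
\begin{equation}\label{eq:main}
y_0,y_1\in\mathcal{I}\qquad\text{and}\qquad
\operatorname{PV}\int_{y_1}^{y_0}\frac{-y}{W(y)}\,dy=cT.
\end{equation}
In that case the left flight time is
\begin{equation}\label{eq:time}
\tau(y_0)=2Dc+\int_{y_1}^{y_0}\frac{a}{W(y)}\,dy.
\end{equation}
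\end{theorem}

\begin{proof}
Lemma \ref{lem:necessary} gives the first assertion. In the remaining cases it
also shows that both sides of the equivalence fail if $y_0\notin\mathcal{I}$.
So let $y_0\in\mathcal{I}$. By Remark \ref{rem:origin}, the task is to find the
first positive time at which the orbit meets $\Sigma$.

\medskip
\noindent\emph{Case $a>0$.} Let $y_0>0$. By \eqref{eq:derivatives}, $F$ is
negative on $[0,y_0)$ and strictly decreasing on $\mathcal{I}\cap(-\infty,0]$.
It tends to $+\infty$ at the left endpoint of $\mathcal{I}$, because either
this endpoint is a negative zero of $W$, or it is $-\infty$ and $W(y)=O(y^2)$.
So $F$ has exactly one zero $z<y_0$, and $z<0$. Thus \eqref{eq:main} means
$y_1=z$. As $u$ decreases from $y_0$, the time $\Theta(u)$ increases from $0$.
By Proposition \ref{prop:orbit}, the orbit first meets $\Sigma$ at time
$\Theta(z)$, at the point $(0,z)$. This is the equivalence, together with
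\eqref{eq:time}.

As $y_0\searrow0$, the equality
$\int_z^0|y|/W(y)\,dy=\int_0^{y_0}y/W(y)\,dy$ forces $z\to0$, and then
$\tau(y_0)\to0$. Hence $P(0)=0$ and $\tau(0)=0$, which is also what
\eqref{eq:main} and \eqref{eq:time} give for $y_0=0$.

\medskip
\noindent\emph{Case $a<0$.} Now $c=h/D$ and $\Theta$ is increasing. By Lemma
\ref{lem:turns}, the orbit meets $\Sigma$ exactly at the times
\[
\Theta(u)+2nh\qquad\text{with}\qquad F(u)=ncT,
\]
and it does so at $(0,u)$. These times are negative for $n<0$ and positive for
$n\geqslant1$. For $n=0$ none is positive, since $F(u)>0$ for $u>y_0$. If $F$
takes the value $ncT$ for some $n\geqslant1$, then it also takes the
intermediate value $cT$, because $F(y_0)=0$. Therefore the orbit returns if,
and only if, the equation $F(u)=cT$ has a solution. In that case $P(y_0)$ is
its least solution, and $\tau(y_0)=2h+\Theta(P(y_0))$, which is
\eqref{eq:time}. Any solution $y_1\leqslant0$ is the least one, as $F$ is
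strictly decreasing on $(-\infty,0]$. This proves the equivalence.

The extension in Remark \ref{rem:origin} adds nothing here. Indeed, if the
graph of $P$ accumulates at $(0,0)$, then \eqref{eq:main} holds there by
continuity, and so the orbit of the origin returns.

\medskip
\noindent\emph{Case $a=0$.} Now $c=h/(2D)$ and
$x(t)=-y_0\,\omega^{-1}e^{Tt/2}\sin\omega t$. Hence $\tau(y_0)=h=2Dc$ and
$P(y_0)=-\dot x(h)=-e^{Th/2}y_0$ for $y_0>0$, and by extension also for
$y_0=0$. The first equality is \eqref{eq:time}, whose integrand vanishes. By
\eqref{eq:PV}, condition \eqref{eq:main} means precisely
$y_1=-e^{Th/2}y_0$.
\end{proof}

Theorem \ref{th:main} contains Theorem 19 of \cite{CF}. In Theorem 8 of that
paper, the constant is selected by the position of the equilibrium and not by
the sign of $a$. It remains to check that the two rules agree.

Suppose that the orbit of $(0,y_0)$ returns, and let $\Gamma$ be the Jordan
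curve formed by its arc for $0\leqslant t\leqslant\tau$ and the segment of
$\Sigma$ between the ends of that arc. The scenarios of \cite{CF} are:
\begin{enumerate}
\item[(S$_0$)] there is no equilibrium on $\Gamma$ or inside it;
\item[(S$_1$)] the origin is an equilibrium;
\item[(S$_2$)] there is an equilibrium inside $\Gamma$.
\end{enumerate}
They exclude each other, since the origin lies on $\Gamma$ and, by Lemma
\ref{lem:necessary}, there is at most one equilibrium.

\begin{corollary}\label{cor:scenarios}
Scenarios {\rm(S$_0$)}, {\rm(S$_1$)} and {\rm(S$_2$)} occur for $a>0$, $a=0$
and $a<0$, respectively. Consequently, in scenario {\rm(S$_k$)},
\[
\operatorname{PV}\int_{P(y_0)}^{y_0}\frac{-y}{W(y)}\,dy=
\begin{cases}
0 & \text{if } k=0,\\[2pt]
\dfrac{k\pi T}{D\sqrt{4D-T^2}} & \text{if } k=1,2.
\end{cases}
\]
\end{corollary}

\begin{proof}
The case $a=0$ is clear. If $a>0$, inequality \eqref{eq:min} gives
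$\dot y=Dx-a<0$ on the whole strip $x_*\leqslant x\leqslant0$, which contains
$\Gamma$ and its interior.

If $a<0$, we have seen that $0\in J$ and $\tau\in J+2h$. By Lemma
\ref{lem:turns}, the arc meets the line $x=a/D$ exactly twice, crossing first
to the left and then to the right. On this line $\dot x=aT/D-y$, so the first
crossing is above the equilibrium $(a/D,aT/D)$ and the second is below it. The
upward vertical ray from the equilibrium thus meets $\Gamma$ exactly once, and
transversally. Hence the equilibrium is inside $\Gamma$.

The formula is now \eqref{eq:main}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The integral characterization, with its converse and the flight time, comes
from the computation in Proposition \ref{prop:orbit}. For $a<0$, the constants
$2Dc$ and $cT$ are the duration of one turn around the equilibrium and the
amount by which $\xi$ drops during that turn. The proof needs no inverse
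integrating factor, contour integral, implicit function theorem or list of
phase portraits. Saddles, nodes and systems without equilibria are never told
apart, and $T=0$ is not a special case. Explicit integration enters only
through identity \eqref{eq:halfturn} and the homogeneous case $a=0$.

The two proofs are nevertheless related. On $\Pi$, the inverse integrating
factor of \cite{CF} equals $(1-Dx/a)^2W(u)$, and the first integral $\xi-F(u)$
is a potential for the conservative field used there. The coordinates
\eqref{eq:coordinates} supply, in addition to that first integral, the time at
which each point of the orbit is reached. This is what makes a separate proof
of the converse unnecessary.

\end{document}
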